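\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\NP{\mathsf{NP}}
\newcommand\RP{\mathsf{RP}}
\newcommand\SP{\mathsf{\#P}}
\newcommand\EXP{\mathsf{EXP}}

\title{Counting Flat Foldings of Paths and Cycles:\\
Stamp Folding with Unequal Stamps Has No Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In how many ways can a creased strip of paper, or a sheet whose creases meet at
one vertex, be folded flat? For equally spaced creases on a strip this is the
stamp folding problem of 1891. For arbitrary spacings, the answer can be computed
in polynomial time once every crease is labeled mountain or valley. We show that
without labels the problem is $\SP$-complete, and $\NP$-hard to approximate within
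a factor of $2^{n^{1-\varepsilon}}$, even when all spacings are $1$ or $2$.
The difficulty persists when the only input is the length of the strip. We
construct a fixed periodic pattern of spacings $1$, $2$ and $3$ whose folding
numbers cannot be computed in time polynomial in the number of periods unless
$\EXP=\oplus\EXP$, and whose generating function, unconditionally, satisfies no
algebraic differential equation. Both results come from an exact product formula
for the ways in which the pleats of neighboring layers interlock.
\end{abstract}

\section{Introduction}

One of the oldest questions in the mathematics of folding was published by Lucas
in 1891~\cite{Luc}: count the ways to fold a strip of $n$ stamps into a single
pile. The sequence begins $1,2,6,16,50,144,\dots$, and no formula, recurrence or
polynomial-time algorithm for it is known~\cite{Leg,HulIbr}.

A strip of stamps is an equilateral path folded onto a line. Allowing other edge
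lengths gives the general one-dimensional crease pattern, and replacing the path
by a cycle gives single-vertex origami, with the lengths playing the role of the
angles between creases. These are the simplest objects in origami mathematics,
and the standard questions about them have efficient answers. One can test
whether a folding exists, and one can count the mountain-valley assignments that
admit a folding~\cite{Hul,DemORo}. Abel, Demaine, Demaine, Eppstein, Lubiw, and
Uehara~\cite{Abel} showed that, for a prescribed assignment, the folded states
themselves can be counted in polynomial time, even in an arbitrary plane graph.

What remains is the question Lucas asked, in which no assignment is prescribed and
all folded states are counted. We study it here for stamps that need not have
equal lengths.

\subsection{New Results}

We prove that counting the flat foldings of a path, or of a cycle, is
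$\SP$-complete even when every edge has length $1$ or $2$ (Theorem~\ref{thm:hard}
and Table~\ref{tbl:results}). For paths, this is Lucas's problem with a specified
set of perforations left unfolded. For cycles, it is single-vertex origami with
two angles $\alpha$ and $2\alpha$. On the same inputs, with $n$ edges, it is
$\NP$-hard to approximate the count within a factor of $2^{n^{1-\varepsilon}}$,
and a nearly uniform random folding cannot be generated in polynomial time unless
$\NP=\RP$.

\begin{table}[t]
\centering
\def\arraystretch{1.3}
\begin{tabular}{r|ccc}
& Existence & Exact count & Approximate count\\ \hline
Assignment given & Linear time & Polynomial~\cite{Abel} & Polynomial~\cite{Abel}\\
Assignment unspecified & Linear time & $\SP$-complete (new) & $\NP$-hard (new)
\end{tabular}
\caption{Complexity of flat folding a path or a cycle, with every crease folded}
\label{tbl:results}
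\end{table}

A hardness result of this kind says nothing about a single sequence of numbers,
such as the one Lucas asked about. Our second result concerns such sequences. For
a word $u$ of edge lengths, let $F(u^n)$ be the number of flat foldings of the
strip made from $n$ copies of $u$. The classical problem is the case $u=1$. We
show that, after dividing by a fixed power of two, the parity of $F(u^n)$ can
reproduce the parity of any rectangle tiling problem (Theorem~\ref{thm:universal}).
We deduce that there is one word $u\in\{1,2,3\}^*$ for which $F(u^n)$ has no
formula in either of two standard senses (Theorem~\ref{thm:formula}):
\begin{itemize}
\item It cannot be computed in time polynomial in $n$, which is Wilf's criterion
for a formula~\cite{Wil}, unless $\EXP=\oplus\EXP$.
\item The series $\sum_n F(u^n)x^n$ satisfies no algebraic differential equation.
In particular it is not algebraic, and $F(u^n)$ obeys no linear recurrence with
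polynomial coefficients.
\end{itemize}
The same holds for cycles.

The obstacle in both proofs is that an unlabeled strip forbids very little, so
unwanted foldings cannot be ruled out. Instead we give them weights. Two touching
layers that are pleated at the same place can interlock, and we determine exactly
how this multiplies the number of foldings. One such multiplier is $54/49$.
Because it exceeds one, it can make chosen foldings dominate the count. Because
its numerator is even and its denominator odd, it can make chosen foldings vanish
modulo two.

Our word $u$ is very long, and we do not settle the case of equal stamps. Our
results do show that a solution in that case cannot extend to all periodic strips.

\subsection{Related Work}

\noindent{\bf Stamps and meanders.}
Legendre~\cite{Leg} surveys the enumeration of stamp foldings and of their closed
analogues, meanders. Di Francesco, Golinelli, and Guitter~\cite{DiF} conjectured
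the critical exponents of these sequences. Hull et al.~\cite{HulIbr} give closed
forms for several families of prescribed assignments.

\medskip\noindent{\bf Counting in origami.}
Abel et al.~\cite{Abel} proved that, once the angles of a plane graph are assigned,
its faces can be folded independently. The first half of our Lemma~\ref{lem:pleat}
is a case of their theorem, which we reprove in the form we need. Chung et
al.~\cite{Chu} test foldability of unassigned plane graphs in near-linear time.
Hull, Michelen, and Yap~\cite{HulMic} sample valid assignments of a single vertex
exactly; by Theorem~\ref{thm:hard}, sampling folded states is much harder. The
closest hardness result we know is Eppstein's~\cite{Epp}, that counting folded
states is $\SP$-complete for many separate square flaps hinged to a table. We know
of no earlier hardness result for counting the foldings of one strip or one vertex.

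\medskip\noindent{\bf Sequences without formulas.}
Garrabrant and Pak~\cite{GarPak} simulated two-stack automata, modulo two, by
pattern-avoiding permutations. They concluded that some pattern-avoidance
sequences satisfy no linear recurrence with polynomial coefficients, and that some
have no polynomial-time formula unless $\EXP=\oplus\EXP$. We follow their strategy
of hiding a computation in the parity of a sequence, and their use of words in
free products to model stacks. Our simulation is different, and we also exclude
nonlinear differential equations, by a modular version of the classical gap
arguments for such equations~\cite{LipRub}. One of our tile systems is the
two-layer construction of Gottesman and Irani~\cite{GotIra}.

\section{Definitions}

\subsection{Flat foldings}

A \emph{chain} is a path or a cycle with positive integer edge lengths. Its edges
run alternately right and left along a line, which determines the positions of
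its vertices; we assume that cycles close up. A vertex of degree two is a
\emph{left fold} if it is the left end of both its edges, and a \emph{right fold}
otherwise.

Cut the line into \emph{columns} at the positions of the vertices. (Extra cuts
change nothing.) A \emph{flat folding} specifies a bottom-to-top order of the
edges over each column, such that at every cut:
\begin{enumerate}
\item the edges that pass through the cut have the same order on both sides;
\item none of them lies between the two edges of a fold at the cut; and
\item no two left folds at the cut interleave, and no two right folds do.
\end{enumerate}
These are the usual conditions for drawing the layers without crossings, each fold
becoming an \emph{arch} joining two layers~\cite{Abel,Epp}. We write $F(Q)$ for
the number of flat foldings of $Q$.

If $Q$ has at least two edges, turning the layers upside down pairs off its
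foldings. We count both members of each pair, as Lucas did; for a cycle, the
convention of~\cite{Abel} counts one. A folding of an equilateral chain is a
single order of all its edges, the \emph{stack}.

\subsection{Pleats}

An interval $I$ is \emph{clear} if every edge that overlaps its interior extends
strictly beyond both of its ends. To \emph{pleat} such an edge $t$ times over $I$
is to replace its one pass over $I$ by $2t+1$ passes, adding $t$ folds at each end
of $I$. Pleating over $I$ keeps clear every clear interval whose interior is
disjoint from $I$.

\section{Interlocking Pleats}

In this section we count the foldings created by pleating. Set
\[
\mu(0)=1,\quad \mu(1)=2,\quad \mu(2)=8,
\]
and define a symmetric function $\kappa$ by
\[
\kappa(0,t)=1,\qquad \kappa(1,1)=\tfrac32,\qquad \kappa(1,2)=\tfrac74,\qquad
\kappa(2,2)=\tfrac94 .
\]

\begin{lemma}\label{lem:pleat}
Let $Q'$ be obtained from a chain $Q$ by pleating each edge at most twice over a
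clear interval $I$. Every folding of $Q'$ restricts to a folding of $Q$ with the
same orders outside $I$. If the edges over $I$ in a folding of $Q$ are pleated
$t_1,\dots,t_m$ times, from bottom to top, then that folding is the restriction of
exactly
\[
\prod_{i=1}^m\mu(t_i)\ \prod_{i=1}^{m-1}\kappa(t_i,t_{i+1})
\]
foldings of $Q'$.
\end{lemma}

\begin{proof}
Because $I$ is clear, the conditions at its ends separate into conditions outside
$I$ and conditions on the passes over $I$. The latter say that the $m$ pleated
edges can be drawn as disjoint curves crossing a rectangle from left to right.
Such curves enter and leave in the same order. So a folding of $Q'$ consists of a
folding of $Q$ and a \emph{local folding} of these $m$ curves, in the given order.

\emph{Separating the gaps.}
Deform the rectangle to make the curves horizontal \emph{strands}, and treat its
bottom and top sides as unpleated strands $0$ and $m+1$. The vertical line through
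the middle of $I$ becomes a simple arc, which meets strand $i$ in $2t_i+1$
\emph{points}. The intervals between consecutive points of a strand are its folds.
In each \emph{gap} between consecutive strands, the arc forms a noncrossing perfect
matching of the points by \emph{chords}. Local foldings correspond one-to-one with
systems of such matchings whose union contains no closed loop.

The chords cut each gap into regions. The two that touch the left and right sides
of the rectangle are \emph{outer}, and the rest are \emph{inner}. In a local
folding each fold has a \emph{valley side}, facing the inside of its arch, and
\begin{itemize}
\item[$(*)$] each inner region meets the valley side of exactly one fold, and the
outer regions meet none.
\end{itemize}
Conversely, suppose that matchings and valley sides are chosen to satisfy $(*)$.
An innermost closed loop would bound a disk that is cut by some number $k$ of folds
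into $k+1$ inner regions. Only $k$ valley sides are available to these regions, so
there is no loop, and we have a local folding. Its regions and folds form a forest
with one outer region in each tree. Working away from the outer regions, $(*)$
determines every valley side. We may therefore count the choices that satisfy
$(*)$, which is a separate condition in each gap.

\emph{Profiles.}
Give the points of each strand heights $\theta_0=0,\theta_1,\dots,\theta_{2t}$,
stepping up by one across a fold whose valley side is the upper side, and down by
one otherwise. Call $\theta$ the \emph{profile} of the strand. In a gap, $(*)$ is
equivalent to the following conditions:
\begin{itemize}
\item a chord joining points $i<j$ of the lower strand has $\theta_j=\theta_i+1$;
\item a chord joining points $i<j$ of the upper strand has $\theta_j=\theta_i-1$;
\item a chord from one strand to the other joins equal heights, and the two
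strands end at equal heights.
\end{itemize}
To check this, take the regions in turn, first those cut off by chords of the first
two kinds, from the inside out, and then the others from left to right. An inner
region with $k$ chords has $k$ folds. Summing the height changes around it shows
that it has exactly one valley if and only if its last chord satisfies the stated
condition. The same sum handles the two outer regions.

It follows that all profiles end at $0$. Let $\rho$ be the sequence of heights of
the chords that cross a gap. Since the outer regions have no valleys, $\rho$ begins
and ends with $0$. Thus $\rho$ is $O=(0)$, $U=(0,1,0)$, $D=(0,-1,0)$, or the entire
profile of two doubly pleated strands.

Let $A(\theta,\rho)$ count the ways to draw the chords with both ends on a lower
strand of profile $\theta$ so as to leave $\rho$. These chords arise by repeatedly
cancelling adjacent entries $h,h+1$; Table~\ref{tbl:profiles} lists the values. The
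corresponding count for an upper strand is
$B(\theta,\rho)=A(\bar\theta,\bar\rho)$, where the bar denotes reversal.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc@{\qquad}l|ccc}
$\theta$ & $O$ & $U$ & $D$ & $\theta$ & $O$ & $U$ & $D$\\ \hline
$(0)$ &1&0&0 & $(0,1,2,1,0)$ &1&1&0\\
$(0,1,0)$ &1&1&0 & $(0,1,0,1,0)$ &1&2&0\\
$(0,-1,0)$ &1&0&1 & $(0,1,0,-1,0)$ &1&1&1\\
&&&& $(0,-1,0,1,0)$ &2&1&1\\
&&&& $(0,-1,0,-1,0)$ &1&0&2\\
&&&& $(0,-1,-2,-1,0)$ &1&0&1
\end{tabular}
\caption{The numbers $A(\theta,\rho)$ for $\rho=O,U,D$. In addition,
$A(\theta,\theta)=1$.}
\label{tbl:profiles}
\end{table}

\emph{The product.}
Let $z_0(O)=1$, let $z_0$ vanish elsewhere, and put
\[
z_i(\rho)=\sum_{\sigma,\theta}z_{i-1}(\sigma)\,B(\theta,\sigma)\,A(\theta,\rho),
\]
where $\theta$ ranges over the profiles of length $2t_i+1$. The number we want is
$z_m(O)$. By induction and the table, $z_i(U)=z_i(D)$, and strand $i$ transforms the
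pair $(p,q)=(z_{i-1}(O),z_{i-1}(U))$ into
\[
\begin{array}{ll}
(p,0) & \text{if } t_i=0,\\
(p+q)\,(2,1) & \text{if } t_i=1,\\
(2p+3q)\,(4,3)+[t_{i-1}=2]\,(p,q) & \text{if } t_i=2.
\end{array}
\]
In the last line, the first term uses the following sums over the six long profiles:
\begin{align*}
\textstyle\sum B(\theta,O)A(\theta,O)&=8, &
\textstyle\sum (B(\theta,U)+B(\theta,D))A(\theta,O)&=12,\\
\textstyle\sum B(\theta,O)A(\theta,U)&=6, &
\textstyle\sum (B(\theta,U)+B(\theta,D))A(\theta,U)&=9.
\end{align*}
The second term comes from $\sigma=\theta$. It equals
$\sum_\theta z_{i-1}(\theta)A(\theta,\rho)$, which is $z_{i-1}(\rho)$ when
$t_{i-1}=2$ and zero otherwise.

Consequently $q/p$ is $0$, $1/2$ or $3/4$ according as $t_{i-1}$ is $0$, $1$ or $2$.
In these three cases, a single pleat multiplies $p$ by $2$, $3$ or $7/2$, and a
double pleat multiplies it by $8$, $14$ or $18$. Each multiplier is
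$\mu(t_i)\kappa(t_{i-1},t_i)$.
\end{proof}

When we pleat over several clear intervals with disjoint interiors, the factors
from Lemma~\ref{lem:pleat} multiply. We mostly use the following special case. In a
\emph{pleated column}, some edges are \emph{marked} and are pleated twice, and all
the others are pleated once.

\begin{lemma}\label{lem:column}
Suppose that a pleated column contains $m\ge2$ edges, of which $k$ are marked.
Consider a folding in which $p$ pairs of marked edges are consecutive in this
column, and $q\in\{0,1,2\}$ of its top and bottom edges are marked. The column
multiplies this folding by
\[
2\cdot3^{m-1}\left(\frac{49}{9}\right)^{k}\left(\frac{54}{49}\right)^{p}
\left(\frac67\right)^{q}.
\]
The highest power of two dividing this integer is $2^{1+p+q}$.
\end{lemma}

\begin{proof}
With no marks the factor is $2^m(3/2)^{m-1}$. Each marked edge contributes
$\mu(2)/\mu(1)=4$, and $\kappa(1,2)/\kappa(1,1)=7/6$ for each of its neighbors. Each
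consecutive marked pair contributes a further
$\kappa(2,2)\kappa(1,1)/\kappa(1,2)^2=54/49$.
\end{proof}

\section{Hardness of Counting}

Pleated columns let us reward any chosen pairs of stamps for touching. We use them
to select the stacks that follow the edges of a graph.

To \emph{break} a vertex of degree $d$ is to replace it by $d$ leaves. Let $s(G)$
be the number of vertex sets whose breaking turns a multigraph $G$ into a tree. For
planar multigraphs with all degrees equal to six, computing $s(G)$ is
$\SP$-complete and testing whether $s(G)>0$ is $\NP$-complete~\cite{MIT,DemRud}. We
may assume that $G$ is connected. The next lemma adapts the correspondence
in~\cite{MIT} between vertex breaking and Hamiltonian cycles.

\begin{lemma}\label{lem:graph}
From such a multigraph $G$ we can construct in polynomial time an even number $N$
and a simple graph $H$ on $\{1,\dots,N\}$, of maximum degree three, with exactly
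$s(G)$ Hamiltonian paths. Each of these paths, read in either direction, is a stack
of the equilateral cycle with edges $1,\dots,N$, and hence also of the equilateral
path.
\end{lemma}

\begin{proof}
Thicken a plane drawing of $G$, so that vertices become disks and edges become
bands. Each disk has twelve band corners on its boundary. Join consecutive corners
by chords inside the disk, forming a $12$-cycle.

Let $\gamma$ be the boundary of the union of the disks with thin ribbons that run
inside the bands of a spanning tree. This simple closed curve passes through all
the corners, with the chords inside it and the long sides of the bands outside it.
Push a small finger of $\gamma$ across each long side, cutting that side into three
arcs. The chords and arcs form a plane graph $H^+$ that meets $\gamma$ exactly at
its vertices. Number the vertices in their order along $\gamma$.

A Hamiltonian cycle of $H^+$ uses every arc, since every arc has an endpoint of
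degree two. It therefore uses one of the two perfect matchings of each $12$-cycle,
and it crosses $\gamma$ at every vertex. One matching caps off the bands, breaking
the vertex, and the other leaves the vertex intact. For any choice of matchings,
the resulting curves bound the thickened broken graph, so they form one cycle
exactly when that graph is a tree. Thus $H^+$ has $s(G)$ Hamiltonian cycles.

Form $H$ by deleting the middle arc of one side. Its ends now have degree one, so
Hamiltonian paths of $H$ correspond to Hamiltonian cycles of $H^+$. Given such a
cycle, send a point of the deleted arc to infinity and straighten the cycle into a
vertical line. Then $\gamma$ crosses this line at $1,\dots,N$, joining consecutive
crossings by disjoint arches on alternate sides. This is a flat folding.
\end{proof}

\begin{theorem}\label{thm:hard}
The following hold for paths, and also for cycles, with $n$ edges of lengths $1$
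and $2$.
\begin{enumerate}
\item Counting flat foldings is $\SP$-complete.
\item For every $\varepsilon>0$, approximating their number within a factor of
$2^{n^{1-\varepsilon}}$ is $\NP$-hard.
\item Unless $\NP=\RP$, no polynomial-time algorithm samples from a distribution
within total variation distance $1/4$ of the uniform distribution on flat foldings.
\end{enumerate}
\end{theorem}

\begin{proof}
A folding can be written down and checked in polynomial time, so the problem is in
$\SP$.

Take $H$ from Lemma~\ref{lem:graph} and an integer $K$. Start with the equilateral
path or cycle whose $N$ edges all span $[0,L]$, and make each interval $[j,j+1]$,
for $1\le j\le L-2$, a pleated column. For each edge of $H$, use $K$ columns that
mark its two ends. Then add columns with a single mark until each of $1,\dots,N$ is
marked exactly $3K$ times. This determines $L\le3KN+2$. In the resulting chain $Q$,
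the edges within a column have length $1$ and all other edges have length $2$.
There are $n=O(KN^2)$ of them.

Let $\lambda=54/49$. For a stack $\sigma$ of the original chain, let $h(\sigma)$ be
the number of its consecutive pairs that are edges of $H$. By
Lemma~\ref{lem:column},
\[
F(Q)=W\sum_\sigma\lambda^{K(h(\sigma)-N+1)},\qquad
W=(2\cdot3^{N-1})^{L-2}\left(\tfrac{49}9\right)^{3KN}\left(\tfrac67\right)^{6K}
\lambda^{K(N-1)} .
\]
Exactly $2s(G)$ stacks have $h(\sigma)=N-1$, and all the others have smaller $h$.
Hence
\[
2s(G)\le F(Q)/W\le 2s(G)+N!\,\lambda^{-K}.
\]

If $\lambda^K\ge4N!$, then rounding $F(Q)/W$ recovers $s(G)$, which proves the first
claim. For the same $K$, when $s(G)>0$ a uniform folding of $Q$ restricts to a
Hamiltonian path of $H$ with probability at least $8/9$. This proves the third
claim.

For the second, take $K=N^C$, for a constant $C$ that is large in terms of
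$\varepsilon$. The values of $F(Q)$ in the cases $s(G)=0$ and $s(G)>0$ are then
separated by a factor of $\lambda^K/N!=2^{\Omega(n/N^2)}$, which exceeds
$2^{2n^{1-\varepsilon}}$ for large $N$.
\end{proof}

\section{Restricting the Neighbors of a Layer}

In a periodic strip each period carries only a bounded number of pleats, so we
cannot expect rewards to overwhelm the unwanted foldings. We cancel those foldings
modulo two instead.

Consider equilateral chains whose edges have colors from a fixed finite set. Each
edge has two \emph{neighbors} in a stack: the colors immediately below and above it,
with a special symbol $\partial$ standing for a missing neighbor. A \emph{rule}
assigns to each color $t$ a list of pairs $(Y_1,Z_1),\dots,(Y_r,Z_r)$. All $2r$ sets
are disjoint, and they consist of colors other than $t$ and possibly $\partial$. A
stack \emph{obeys} the rule if every edge of color $t$ has one neighbor in $Y_i$ and
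the other in $Z_i$, for some $i$.

\begin{lemma}\label{lem:rule}
For every rule there are an integer $c$ and a word over $\{1,2,3\}$ for each color,
with the following property. Let $Q$ be a colored equilateral chain with at least
two edges. Form $Q''$ by replacing each edge, from left to right, by a path whose
lengths are the word of its color. Then $F(Q'')/2^c$ is an integer, congruent modulo
two to half the number of stacks of $Q$ that obey the rule.
\end{lemma}

\begin{proof}
We first express the rule by forbidding pairs of touching edges. Stretch $Q$ to span
$[1,L]$, with $L$ large and even. Inside $(1,L)$ choose disjoint long intervals, each
with an odd left end and an even right end: one interval $J_0$, and one interval
$J_{t,i}$ for each color $t$ and each $i$ with $0\le i\le r$, where $r$ is the length
of the list for $t$. Over $J_{t,i}$, pleat each edge of color $t$ once. Call the
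resulting chain $Q'$.

Over $J_{t,i}$, give the three passes of such a pleat the \emph{names}
$t^-,t^0,t^+$. Everywhere else, an edge's name is its color. Let
$Y=\bigcup_j Y_j$ and $Z=\bigcup_j Z_j$, after exchanging $Y_i$ with $Z_i$ if $i>0$.
Call a folding of $Q'$ \emph{legal} if:
\begin{itemize}
\item over each chosen interval, consecutive edges have different names; and
\item over $J_{t,i}$, every neighbor of $t^-$ that is a color or $\partial$ belongs
to $Y$, and every such neighbor of $t^+$ belongs to $Z$.
\end{itemize}
The condition over $J_0$ says that the underlying stack of $Q$ has no two
consecutive edges of equal color. By Lemma~\ref{lem:pleat}, each pleat of $Q'$ then
has just two states, independently of the others: its three passes are consecutive,
in increasing or decreasing order. One of these states is legal if the edge has one
neighbor in $Y$ and one in $Z$, and neither is legal otherwise. This holds for all
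$i$ exactly when the two neighbors come from a single pair of the list. So legal
foldings of $Q'$ correspond one-to-one with stacks of $Q$ that obey the rule.

Every edge of $Q'$ has an odd left end and an even right end. The intervals
$[2j,2j+1]$ inside $[1,L]$ are therefore clear, and we make all of them pleated
columns. The resulting chain $Q''$ has edge lengths in $\{1,2,3\}$. It remains to
choose the marks.

Over each chosen interval, legality forbids certain pairs of names from being
consecutive, and certain names from being at the top or bottom. For each forbidden
pair of distinct names, use one column that marks both names. Add columns that mark
a single name, at least one for each name, until each name is marked in $K$ columns
of the interval if it may be at the top or bottom, and in $K+1$ columns if it may
not. Here $K$ is a sufficiently large constant. Leave all other columns unmarked.

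Let $c-1$ be the number of pleated columns plus $2K$ times the number of chosen
intervals. By Lemma~\ref{lem:column}, every folding of $Q'$ is multiplied by a
multiple of $2^{c-1}$, and this multiple is odd exactly when the folding is legal.
Turning a folding upside down preserves its multiplier, which supplies the last
factor of two.
\end{proof}

\section{Simulating Tilings}

A \emph{tile system} is a finite set of tiles with a set of allowed horizontal pairs
and a set of allowed vertical pairs. We make the boundary conditions part of the
tiles. Each tile is horizontally \emph{left}, \emph{inner} or \emph{right}, and
vertically \emph{bottom}, \emph{inner} or \emph{top}. The tiles of an allowed
horizontal pair have the same vertical type, the first is not right, and the second
is not left; vertical pairs are restricted analogously.

A \emph{tiling} is a rectangular array in which all adjacent pairs are allowed, the
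lower left tile has type (left, bottom), and the upper right tile has type (right,
top). Let $\tau(n)$ be the number of tilings of even width and area $n-1$. It is zero
when $n$ is even.

\subsection{Transcripts}

We first rewrite a tiling as a sequence with two systems of nested arches. A
\emph{cell} consists of a parity, a \emph{zone} from $1$ to $5$, and a symbol, which
is a tile or $*$. A \emph{transcript} is a sequence of cells $s_1,\dots,s_N$ such
that:
\begin{itemize}
\item $s_i$ has the parity of $i$, the zones are nondecreasing, and all five zones
occur.
\item The symbols in zones 1--3 are tiles $y_1,\dots,y_r$ followed by a single $*$.
The tile $y_1$ has type (left, bottom) and $y_r$ has type (right, top).
\item Each pair $y_i,y_{i+1}$ is an allowed horizontal pair or a \emph{row change},
that is, a right tile followed by a left tile. The first row change is at the passage
from zone 2 to zone 3.
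\end{itemize}
These conditions can be enforced by restricting only the first cell, the last cell,
and pairs of consecutive cells.

An \emph{anchor} is an unordered pair of cells of opposite parity, of one of three
kinds.
\begin{itemize}
\item A \emph{right} anchor has one cell in zones 1--3 and one in zones 4--5, with
equal symbols.
\item A \emph{short left} anchor has one cell in zone 1 and one in zone 2.
\item A \emph{long left} anchor has one cell in zones 3--4 and one in zone 5. If the
former is in zone 3 and holds a tile, then the latter must hold a tile that is
allowed directly below it.
\end{itemize}
A \emph{closed transcript} is a transcript together with a left anchor $a_i$ and a
right anchor $b_i$ containing $s_i$, for each $i$, such that
\[
a_1a_2\cdots a_N=b_1b_2\cdots b_N=1
\]
in the free product of groups of order two generated by the anchors.

\begin{lemma}\label{lem:transcript}
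Every closed transcript has even length. Those of length $2n$ correspond one-to-one
with the tilings counted by $\tau(n)$. If the tiling has width $2k$, then the zones
have lengths $k,k,n-2k,k,n-k$, and
\[
b_i=b_{2n+1-i},\qquad a_i=a_{2k+1-i}\qquad(\text{indices modulo }2n).
\]
\end{lemma}

\begin{proof}
A right anchor has only one cell in zones 1--3, and consecutive cells have opposite
parity. So consecutive right anchors within zones 1--3 differ, and the same is true
within zones 4--5. Thus $b_1\cdots b_N$ is a product of two reduced words, and it is
trivial exactly when each is the reverse of the other. This gives $N=2n$ and
$b_i=b_{2n+1-i}$, with $n$ cells in zones 1--3.

The short and the long left anchors generate different free factors, so their
products are separately trivial. The same argument shows that zones 1 and 2 have a
common length $k$, that zone 5 is as long as zones 3 and 4 together, and that
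$a_i=a_{2k+1-i}$.

The symbols in zones 4--5 now mirror those in zones 1--3, and the anchors are
determined by the cells. For $2k<i<n$, the anchor $a_i$ pairs cell $i$ with cell
$2n+2k+1-i$, which holds a copy of $y_{i-2k}$. So the only remaining condition is that
$y_{i-2k}$ be allowed below $y_i$.

The horizontal types of the tiles then have period $2k$. Since $y_{n-1}$ is a right
tile, $2k$ divides $n-1$, and $y_1,\dots,y_{n-1}$ lists a tiling row by row.
Conversely, the same description turns each tiling into one closed transcript.
\end{proof}

\subsection{Spirals}

Let $P$ be a large multiple of eight. Color the edges of an equilateral path or cycle
with $nP$ edges cyclically by $0,1,\dots,P-1$. Color the folds as well, so that an
edge of color $t$ runs from a fold of color $t$ to one of color $t+1$, modulo $P$.
Even folds are on the left and odd folds are on the right. We give the two ends of
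the path, which are both on the left, the color $0$.

Suppose that there are $\alpha$ left anchors. Identify them with the fold colors
$4,8,\dots,4\alpha$, and identify the right anchors with the fold colors
$P/2+1+4\alpha j$, for $j=1,2,\dots$. For large $P$, the sums $a+b$ of a left anchor
and a right anchor are distinct modulo $P$, and all are $1$ modulo $4$.

A left anchor $a$ and a right anchor $b$ divide the edge colors into the \emph{odd
run} $a,a+1,\dots,b-1$ and the \emph{even run} $a-1,a-2,\dots,b$ (modulo $P$). Write
either run as $e_1,\dots,e_m$; its length $m$ is odd. Its \emph{spiral} is the word
\[
e_1\,e_{m-1}\,e_3\,e_{m-3}\cdots e_2\,e_m ,
\]
in which position $j$ holds $e_j$ for odd $j$ and $e_{m+1-j}$ for even $j$.

This word is a stack for the run. Its right folds form nested arches joining
positions $j$ and $m-j$, and its left folds form nested arches joining positions $j$
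and $m+2-j$. The bottom edge leads to the left fold $a$, and the top edge leads to the
right fold $b$. We call the outermost arch on each side \emph{exposed}. The exposed
right arch has color $a+1$ and the exposed left arch has color $b-1$ in an odd
spiral; in an even spiral the colors are $a-1$ and $b+1$.

A \emph{junction} consists of the top color of a spiral with right anchor $b$,
followed by the bottom color of a spiral of the other parity with left anchor $a$. It
is either $(b-1,a-1)$ or $(b,a)$.

Two consecutive colors in a spiral or junction with anchors $a,b$ add up to $a+b$ or
$a+b-2$ modulo $P$, so their sum determines $a$ and $b$. They lie in the same run if
they come from a spiral, and in different runs if they come from a junction. We
obtain the following \emph{uniqueness property}: an unordered pair of colors occurs
consecutively in at most one spiral or junction, and in only one order.

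Allow a spiral if its two anchors have the same cell of the spiral's parity; this is
the \emph{cell of the spiral}. The bottom color of an allowed spiral determines its
left anchor and parity, and therefore its cell, and the top color does likewise. Allow
a junction if the two cells that it determines may be consecutive in a transcript.
Allow $\partial$ before the bottom color of a spiral whose cell may begin a transcript,
and after the top color of a spiral whose cell may end one.

Define a rule by listing the following pairs for each color $t$:
\begin{itemize}
\item the pair $(\{t'\},\{t''\})$, for each allowed spiral that contains $t'\,t\,t''$
consecutively;
\item if $t$ is a bottom color, the set of its allowed predecessors across a junction
(including $\partial$ if allowed), paired with the set of second colors of allowed
spirals that begin with $t$;
\item the symmetric pair, if $t$ is a top color.
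\end{itemize}
By the uniqueness property these sets are disjoint, as a rule requires.

\begin{lemma}\label{lem:spiral}
Exactly $2n\tau(n)$ stacks of the colored path with $nP$ edges obey this rule, and the
same is true of the colored cycle.
\end{lemma}

\begin{proof}
In a stack that obeys the rule, the uniqueness property directs each consecutive pair
of colors, and each edge has one predecessor and one successor. So all the directions
agree, and they point upward in exactly one of the stack and its upside-down copy. We
count the upward stacks. The color word of such a stack is a concatenation of allowed
spirals, whose cells form a transcript. Let $a_i,b_i$ be the anchors of the $i$th
spiral.

\emph{The transcript is closed.}
Read the colors of the right folds of the edges from bottom to top, as a word in the
free product of groups of order two generated by the fold colors. The right arches
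pair up equal letters without crossings, so this word is trivial. The nested arches
within the $i$th spiral cancel and leave $b_i$. Hence $b_1b_2\cdots=1$.

For the cycle, the left word gives $a_1a_2\cdots=1$ in the same way. For the path, two
letters $0$ of the left word are unpaired, and we reach the same conclusion by setting
the generator $0$ equal to the identity.

\emph{Each closed transcript gives a closed curve.}
Take a closed transcript of length $2n$, with $k$ as in Lemma~\ref{lem:transcript}.
Stack its spirals, and join spiral $i$ to spiral $2n+1-i$ by a right arch and to spiral
$2k+1-i$ (modulo $2n$) by a left arch. These \emph{anchor arches} do not cross. They
join spirals of opposite parity with equal anchors, so the edge colors continue
cyclically through them.

Following a right arch and then a left arch adds $2k$ to $i$. Since
$n\equiv1\pmod{2k}$, we have $\gcd(k,n)=1$, and so we obtain a single closed curve. It
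has $n$ odd and $n$ even spirals, and hence $nP$ edges. Choosing one of its $n$ folds
of color $0$ as the starting point gives $n$ stacks of the cycle. Cutting at that fold
gives $n$ stacks of the path. It remains to show that no other stack has the same color
word.

\emph{The arches are proper.}
Call a system of arches on one side of a stack \emph{proper} if no region on that side,
including the unbounded one, is bounded by two arches of the same color. We check that
both sides of our closed curve are proper.

A region inside a spiral is bounded by folds of one run, and these have distinct colors.
Any other region is bounded by at most two anchor arches and at most two exposed arches.
An exposed arch never has the color of an anchor on its own side.

Two anchor arches on one region are either consecutive in a nest or are the outermost
short and long left arches. In the first case their lower cells have opposite parity, so
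in both cases they are different anchors.

The exposed right arch of a spiral lies below its right anchor arch, and the exposed left
arch lies above its left anchor arch. So two exposed arches on one region come from
spirals $j$ and $2n+2-j$ on the right, or from spirals $j$ and $2k-j$ (modulo $2n$) on the
left. In either case the two spirals have the same parity and different zones. They
therefore have different left anchors and different right anchors, and their exposed
arches have different colors.

\emph{Proper arches are unique.}
The regions and arches on one side form a tree. The word of that side traces a closed
walk in the Cayley tree of the free product, and this walk maps the tree of regions into
the Cayley tree. For proper arches the map is locally injective, and hence injective. So
the walk uses each of its edges exactly twice, at the two ends of an arch. Any
noncrossing pairing of equal letters must pair two uses of the same edge, so there is no
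other such pairing. This settles the cycle, and the right side of the path.

On the left side of the path, deleting the two unpaired letters leaves a trivial word.
Deleting these letters multiplies the word by the reflections of the Cayley tree in the
two corresponding edges. Distinct edges have distinct reflections, so the two letters
are the ends of one arch of color $0$. That arch lies in an even spiral and is not
exposed. Removing it merges two regions inside that spiral, which leaves a proper system.
The remaining arches are therefore forced.

Thus each closed transcript of length $2n$ gives exactly $n$ upward stacks, and there are
no others. Lemma~\ref{lem:transcript} completes the count.
\end{proof}

\begin{theorem}\label{thm:universal}
For every tile system there are a word $u\in\{1,2,3\}^*$ and an integer $c$ such that,
for every $n\ge1$, the number $F(u^n)/2^c$ is an integer and
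\[
F(u^n)/2^c\equiv\tau(n)\pmod 2 .
\]
This holds whether $u^n$ is read as the edge lengths of a path or of a cycle.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rule} to the rule above, and let $u$ be the sequence of lengths that
replaces one period of colors. By Lemma~\ref{lem:spiral}, $F(u^n)/2^c\equiv n\tau(n)$.
Since $\tau(n)=0$ for even $n$, this is congruent to $\tau(n)$.
\end{proof}

\section{A Strip with No Formula}

A power series $g(x)$ is \emph{differentially algebraic} if $x,g,g',\dots,g^{(r)}$ satisfy
a nonzero polynomial equation over $\mathbb C$, for some $r$. We first show that the
parities of the coefficients can be enough to rule this out.

\begin{lemma}\label{lem:gap}
Let $g\in\mathbb Z[[x]]$, and suppose that the exponents with odd coefficients form a union
of finite nonempty blocks $S_1<S_2<\cdots$. Suppose that for every $C$ and $q$, the following
hold for all large $j$:
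\begin{enumerate}
\item $\max S_j\le\frac32\min S_j$;
\item distinct elements of $S_j\cup\{0\}$ differ by more than $C\max S_{j-1}$;
\item $S_j$ meets every residue class modulo $2^q$.
\end{enumerate}
Then $g$ is not differentially algebraic.
\end{lemma}

\begin{proof}
Let $D_kg=x^kg^{(k)}/k!$, so that $D_kx^N=\binom Nk x^N$, and write
$Dg=(D_0g,\dots,D_rg)$. A differential equation for $g$ is a linear dependence among series
with rational coefficients. It therefore gives a relation $\Phi(x,Dg)=0$ in which $\Phi$ has
coprime integer coefficients. Reducing modulo two gives a nonzero relation. From now on we
work modulo two, and we choose a nonzero $\Phi(x,Y_0,\dots,Y_r)$ with $\Phi(x,Dg)=0$ whose
degree in the $Y_k$ is as small as possible.

Some partial derivative $\Phi_k=\partial\Phi/\partial Y_k$ is a nonzero polynomial.
Otherwise $\Phi=\Psi_0^2+x\Psi_1^2$. Separating even and odd exponents would then show that
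$\Psi_0$ and $\Psi_1$ both vanish at $(x,Dg)$, contrary to minimality. By minimality again,
the series $\Phi_k(x,Dg)$ are not all zero.

Let $x^v$ be the lowest power that occurs in any of them, let $a_k$ be its coefficient in
$\Phi_k(x,Dg)$, and let $\nu$ be the least $k$ with $a_k=1$. Then
$\sum_k a_k\binom\nu k=1$. Choose $q$ with $2^q>r$. For large $j$, pick $N\in S_j$ with
$N\equiv\nu\pmod{2^q}$. Then $\binom Nk\equiv\binom\nu k\pmod 2$ for all $k\le r$.

Let $h$ be the part of $g$ that precedes $S_j$. The terms that are quadratic in block $j$, or
that involve later blocks, have exponents at least $2\min S_j$. Taylor expansion gives
\[
0=\Phi(x,Dh)+\sum_{N'\in S_j}x^{N'}\sum_k\binom{N'}k\Phi_k(x,Dh)
\pmod{x^{2\min S_j}} .
\]
The polynomials $\Phi(x,Dh)$ and $\Phi_k(x,Dh)$ have degree at most $C\max S_{j-1}$, where $C$
is the total degree of $\Phi$. For large $j$ we have $N+v<2\min S_j$ by the first hypothesis,
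and by the second only $N'=N$ contributes to the coefficient of $x^{N+v}$. That coefficient is
$\sum_k a_k\binom Nk=1$, a contradiction.
\end{proof}

Recall that $\oplus\EXP$ consists of the languages decided by the parity of the number of
accepting computations of a nondeterministic exponential-time machine.

\begin{theorem}\label{thm:formula}
There is a word $u\in\{1,2,3\}^*$ such that, for paths and also for cycles:
\begin{enumerate}
\item $F(u^n)$ cannot be computed in time polynomial in $n$, unless $\EXP=\oplus\EXP$; and
\item $\sum_{n\ge1}F(u^n)x^n$ is not differentially algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the standard encoding of a one-tape Turing machine by tiles, in which successive rows
are successive configurations and each computation gives exactly one tiling. Tile systems can
be superimposed in layers, and a layer that marks the diagonal forces the rectangle to be
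square. We build two systems that tile only squares, and apply Theorem~\ref{thm:universal} to
their disjoint union. The first tiles only squares whose side $m$ is $0$ modulo $4$, and the
second only those whose side is $2$ modulo $4$.

The first system follows Gottesman and Irani~\cite{GotIra}. Let $\mathcal L$ be a
$\oplus\EXP$-complete set of integers, written in binary. By padding, we may assume that its
nondeterministic machine halts on input $z$ in fewer than $z$ steps, for all large $z$. One
layer runs a binary counter upward from a blank tape. For each $z$ the counter enters a special
state exactly once, with $z$ on its tape, in a row $m(z)$ with $z\le m(z)\le z^{O(1)}$. By
inserting idle steps we make $m(z)$ divisible by four. The top row must be in the special state.

A second layer starts from the tape in the top row and runs the machine for $\mathcal L$
downward, idling after it halts. It must have accepted by the bottom row. Then
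$\tau(m(z)^2+1)$ is odd exactly when $z\in\mathcal L$. A polynomial-time algorithm for $F(u^n)$
would therefore decide $\mathcal L$ in time $z^{O(1)}$, which is exponential in the length of
$z$. This proves the first claim.

The second system runs a deterministic machine that works in stages. In stage $j$ it uses a
block of $\ell_j$ tape cells as a binary counter, in order to lay out a new block of
$\ell_{j+1}=2^{\ell_j}$ cells. It then \emph{signals} for $\ell_j$ consecutive steps, beginning
in a row $r_j$ with $2^{\ell_j}\le r_j\le2^{O(\ell_j)}$. The top row must be a signalling row
whose index is $2$ modulo $4$.

For even $m$, we have $m^2+1\equiv5\pmod{32}$ exactly when $m=4i+2$, and then
$m^2+1=32\binom{i+1}2+5$. So the integer series
\[
g(x)=2^{-c}\sum_{N\ge0}F(u^{32N+5})\,x^N
\]
has odd coefficients exactly at the triangular numbers $\binom{i+1}2$ for which row $4i+2$
signals.

Stage $j$ contributes a block $S_j$ of $\ell_j/4+O(1)$ consecutive triangular numbers. They are
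all asymptotic to $r_j^2/32$, and they are $\Omega(r_j)$ apart, whereas
$\max S_{j-1}=\ell_j^{O(1)}=o(r_j)$. Any $2^{q+1}$ consecutive triangular numbers cover all
residues modulo $2^q$. By Lemma~\ref{lem:gap}, $g$ is not differentially algebraic.

Differentially algebraic series are closed under linear combinations, multiplication by powers
of $x$, scaling of $x$, and the substitution of $x$ for $x^{32}$. They are therefore closed
under extracting the coefficients in an arithmetic progression of difference $32$. This proves
the second claim.
\end{proof}

\end{document}
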